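\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Pairing Instability of Noncommutative Fermi Liquids\\ with a General Fermi Surface}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noncommutativity of the spatial coordinates modifies the BCS instability of a two-dimensional Fermi liquid, but the known analytic solutions rely on a circular Fermi surface. We solve the problem at large noncommutativity $\Theta$ for every integrable potential and every analytic, inversion-symmetric Fermi surface, which need not be convex or connected. We prove that the leading eigenvalue of the one-loop BCS flow is $-(G+o(1))\Theta^{-1/(m+2)}$, where $m-1$ is the highest order to which the curvature vanishes, and we determine $G$. This constant is positive whenever the potential has nonzero integral, so that repulsion produces pairing at first order. The pair wave function concentrates at points selected by the curvature and the Fermi velocity. The same law governs the logarithm of the critical temperature in the linearized gap equation at fixed coupling.
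\end{abstract}

\section{Introduction}

Field theories on noncommutative spaces arise as limits of string theory \cite{DN}. They also arise in solids, where Berry curvature prevents the components of the position operator from commuting \cite{XCN}. In two dimensions one sets $[\hat x^1,\hat x^2]=i\Theta$, keeps time commutative, and multiplies fields with the Moyal product
\begin{equation}
(f\star f')(x)=\exp\Big(\frac{i\Theta}{2}\,\partial_y\wedge\partial_z\Big)f(y)f'(z)\Big|_{y=z=x},
\qquad p\wedge q=p_1q_2-p_2q_1 .
\end{equation}
We take $\Theta>0$. The propagator is unchanged, and each vertex acquires a phase.

Estrada-Jim\'enez, Garc\'{\i}a-Compe\'an and Wu \cite{EGW} applied the renormalization group of Polchinski and Shankar \cite{Pol,Sha} to this setting. For a circular Fermi surface they found that the Gaussian fixed point survives and that the BCS flow is modified at one loop. They did not solve the flow, and they left other Fermi surfaces open.

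The same phase appears in the theory of pairing with Berry curvature. Shi and Niu \cite{SN} had already diagonalized the Cooper vertex for a Gaussian potential on a circle, and found that repulsion gives attractive channels above a threshold curvature. The influence of Bloch form factors on the leading angular momentum was studied in \cite{JL,MHD}. More recently, Karuzin, Dong and Levitov \cite{KDL} obtained a cascade of chiral states from a Gaussian attraction between noncommuting coordinates. The closed-form solutions in these papers use rotation invariance. For commuting coordinates, a special role of inflection points of the Fermi surface was noticed in \cite{GGV}.

Here we remove both rotation invariance and the special choice of potential. Our main result, Theorem 1, is that the lowest eigenvalue of the Cooper vertex obeys
\begin{equation}\label{main}
\lambda(\Theta)=-\big(G+o(1)\big)\,\Theta^{-1/(m+2)},\qquad \Theta\to\infty ,
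\end{equation}
with $G$ given by (\ref{G}) below. The exponent is $1/3$ if the curvature never vanishes. In that case $G$ is elementary apart from two extreme values of the Airy function. Ordinary inflection points change the exponent to $1/4$ and capture the pair wave function. Theorem 2 converts (\ref{main}) into a law for $T_c$.

Some of our tools come from harmonic analysis. The decay exponents of the local model operators are known \cite{PaS,PS92,PS97}, and the dyadic decomposition in section 4.1 adapts the method of Phong and Stein. The pairing problem needs more than an exponent: it needs the exact limit of the negative spectral edge, on odd functions, for the whole Fermi surface. To our knowledge this limit and its consequences are new.

Section 2 fixes the notation and the assumptions. Section 3 derives the vertex and integrates the one-loop flow. In section 4 we prove (\ref{main}). Section 5 treats the critical temperature and some examples, and section 6 discusses the scope of the results.

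\section{Overview of the Fermi Surface Geometry}

We consider spinless fermions with a smooth, even dispersion $\ep(k)$, measured from the Fermi level. The low energy modes occupy a compact shell $|\ep|\le\Lambda$ on which $v_F=|\nabla\ep|$ does not vanish. The Fermi surface $S=\{\ep=0\}$ is then a finite union of closed curves, none passing through the origin. We parametrize it by arc length $s$, with the occupied states on the left. The map $k\to-k$ preserves this orientation.

Let $\phi(s)$ be the angle of the tangent and $\kappa=\phi'$ the curvature. The \emph{order} of a point is the least $n\geq1$ with $\phi^{(n)}\neq0$. We assume that every point has finite order, which is automatic if $S$ is analytic. Let $m$ be the largest order and $F$ the set of points of order $m$. If $m=1$ then $F=S$, and otherwise $F$ is finite. On $F$ we define
\begin{equation}\label{w}
\gamma(k)=\frac{\phi^{(m)}(s)}{(m+1)!},\qquad
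w(k)=\frac{1}{(2\pi)^2\,v_F(k)\,|\gamma(k)|^{1/(m+2)}} .
\end{equation}

We will use two consequences of this assumption. First, $S$ is covered by finitely many small charts in which
\begin{equation}\label{chart}
\phi=\phi_0\pm z^n,\qquad n\le m,
\end{equation}
for a smooth coordinate $z$. Tangent directions are always taken modulo $\pi$. By (\ref{chart}), the set $S_I$ of points whose direction lies in an interval $I$ consists of a bounded number of arcs, and
\begin{equation}\label{length}
|S_I|\le C|I|^{1/m}.
\end{equation}
Second, for each unit vector $\xi$ and at each point of $S$, one of the first $m+1$ derivatives of $k(s)\wedge\xi$ is nonzero. This remains true on nearby level curves. We fix $\Lambda$ small enough for it to hold throughout the shell. The van der Corput lemma \cite[Ch.~VIII]{Stein} then gives
\begin{equation}\label{vdc}
\Big|\int_{\rm arc}e^{ik\wedge\xi}\,ds\Big|\le C|\xi|^{-1/(m+1)},
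\end{equation}
uniformly over arcs of level curves in the shell, and also with a smooth weight in the integral.

\section{Noncommutative Fermi Liquid Theory}

\subsection{The Cooper Vertex}

Let the density $\psi^\dagger\star\psi$ interact with itself through a potential $gV$, where $0<g\le1$. We require only that $V$ be a finite, real, even measure. This covers integrable potentials, such as a screened Coulomb potential, and the contact interaction.

A fermion scattered from $k'$ to $k$ acquires the phase $e^{i\Theta k\wedge k'/2}$. The vertex for $(k',-k')\to(k,-k)$ is therefore
\begin{equation}\label{vertex}
g\,u(k,k')\,e^{i\Theta k\wedge k'},\qquad u(k,k')=\hat V(k-k').
\end{equation}
It costs nothing to allow any $\Theta$-independent amplitude of the form
\begin{equation}\label{amp}
u(k,k')=\int d\mu(r,r')\,e^{-ik\cdot r+ik'\cdot r'},\qquad
u(k,k')=\overline{u(k',k)}=u(-k,-k'),
\end{equation}
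where $\mu$ is a finite complex measure. The Fourier representation exists for every smooth amplitude on the shell. The symmetrized vertex of \cite{EGW} is included: it equals $u\cos(\Theta k\wedge k')$ with $u$ odd in each argument, and this acts on odd functions exactly as $u\,e^{i\Theta k\wedge k'}$ does.

After absorbing the density of states into the gap function, we obtain a compact self-adjoint operator $K$ on $L^2(S,ds)$ with kernel
\begin{equation}\label{K}
K(k,k')=a(k,k')\,e^{i\Theta k\wedge k'},\qquad
a(k,k')=\frac{u(k,k')}{(2\pi)^2\sqrt{v_F(k)v_F(k')}} .
\end{equation}
Fermi statistics makes the gap function odd. Spectra of $K$ and of its compressions will always refer to odd functions, and we put $\lambda(\Theta)=\inf\spec K\le0$.

\subsection{The Flow at One Loop}

The three one-loop diagrams are those of \cite{Sha,EGW}. Since the Moyal factors have unit modulus, the ZS and ZS$'$ contributions to the Cooper vertex are bounded by $Cg^2$ times the static Lindhard function. In the absence of nesting they produce no logarithm.

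In the BCS diagram, the two shells eliminated when the cutoff $\Lambda e^{-t}$ is lowered contribute $2\int d\ep/(2\ep)=dt$. The remaining integral along $S$ is an operator product. The running vertex thus satisfies
\begin{equation}\label{flow}
\frac{d\mathcal V}{dt}=-\mathcal V^2,\qquad \mathcal V(t)=gK\,(1+tgK)^{-1},
\end{equation}
and it diverges at $t_*=1/(g|\lambda|)$ if $\lambda<0$. As in the ordinary BCS theory \cite{FHNS}, the instability is decided by the lowest eigenvalue of an operator on the Fermi surface.

Equation (\ref{flow}) differs from the final flow equation of \cite{EGW}, where different harmonics mix and the Bessel functions have argument $q\Lambda\Theta$. That argument comes from evaluating the phase at a loop momentum of modulus $\Lambda$. However, the cutoff measures the distance from the Fermi surface, while the modulus is $k_F$. For a circle and a central potential, $K$ commutes with rotations and the harmonics do not mix.

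One case can be decided at once. For a contact interaction the odd part of the kernel is a real weight times $i\sin(\Theta k\wedge k')$. It is nonzero and purely imaginary, so its spectrum is symmetric about zero. Hence $\lambda<0$ for every $\Theta>0$, every $S$ and either sign of the interaction.

\section{The BCS Channel at Large Noncommutativity}

Throughout this section
\[
h=\Theta^{-1/(m+2)},
\]
and $C,c$ denote positive constants that depend only on $\ep$ and $u$.

\subsection{Decoupling of Nonparallel Tangents}

The mixed derivative of $k(s)\wedge k(s')$ is $\sin(\phi(s')-\phi(s))$. Oscillation should therefore suppress scattering unless the two tangents are nearly parallel. Let $P_I$ be the projection onto functions supported in $S_I$. It commutes with $k\to-k$. We first show that
\begin{equation}\label{sep}
\|P_IKP_J\|\le C(\Theta\delta)^{-1/2}\qquad\text{if } |I|=|J|=\delta\le\dist(I,J).
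\end{equation}

By (\ref{amp}), $K$ is a superposition, of finite total weight, of operators $EK^0E'$. Here $E,E'$ are uniformly bounded multiplication operators and $K^0$ has kernel $e^{i\Theta k\wedge k'}$. It is enough to treat $K^0$, acting on a function $f$ supported on one arc of $S_J$.

Take a partition of unity $\{\chi\}$ subordinate to the charts (\ref{chart}). Take also a smooth $\eta\geq0$ that equals $1$ on $I$, is supported within $\delta/2$ of $I$, and obeys $|\eta^{(j)}|\le C\delta^{-j}$ for $j\le2$. Then
\begin{equation}\label{TT}
\|P_IK^0f\|^2\le\sum_\chi\iint f(p)\overline{f(p')}\,Z(p-p')\,ds_p\,ds_{p'},\qquad
Z(\xi)=\int\chi\,\eta(\phi)\,e^{i\Theta k\wedge\xi}\,ds .
\end{equation}
By Rolle's theorem the chord $\xi=p-p'$ has a direction $\beta\in J$. Also $|\xi|\ge c|s_p-s_{p'}|$, because the tangent turns by at most $\delta\le\pi/4$ along the arc. The derivative of the phase in $Z$ is $\Theta|\xi|\sin(\beta-\phi)$, and $|\sin(\beta-\phi)|\ge c\delta$ on the support of the integrand.

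In the chart under consideration set
\[
\rho=\max\{\delta,\dist(\phi_0,I)\}^{1/n},\qquad \ell=\delta\rho^{1-n}\le\rho .
\]
On the support we have $|z|\le C\rho$, and also $|z|\ge c\rho$ if $\dist(\phi_0,I)>\delta$. It follows that the support has length at most $C\ell$, and that on it
\[
|\phi'|\le C\rho^{n-1}=C\delta/\ell,\qquad |\phi''|\le C\rho^{n-2}\le C\delta/\ell^2 .
\]
The functions $\chi$, $\eta(\phi)$ and $\delta/\sin(\beta-\phi)$ therefore have $j$th derivatives bounded by $C\ell^{-j}$ for $j\le2$. Combining two integrations by parts with the trivial bound gives
\[
|Z(\xi)|\le C\ell\,(1+\Theta\delta\ell|\xi|)^{-2}.
\]
The integral of this expression over $s_p$, or over $s_{p'}$, is at most $C/(\Theta\delta)$. Schur's test applied to (\ref{TT}) proves (\ref{sep}).

Now divide the circle of directions into equal intervals of length $\delta=\pi/2^j$, with $j\geq1$. Let $K_\delta$ be the sum of the blocks $P_IKP_J$ for which $I$ and $J$ are equal or adjacent. Then $K_{\pi/2}=K$. The difference $K_{2\delta}-K_\delta$ has at most three blocks in each row and column, and (\ref{sep}) applies to each. Summing a geometric series gives $\|K-K_\delta\|\le C(\Theta\delta)^{-1/2}$. By (\ref{length}), each block of $K_\delta$ has norm at most $C\delta^{1/m}$.

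Given $R\geq1$, choose $\delta$ in $[Rh^m,2Rh^m)$. For large $\Theta$ we obtain
\begin{equation}\label{band}
\|K-K_\delta\|\le CR^{-1/2}h,\qquad \|P_IKP_J\|\le CR^{1/m}h .
\end{equation}
Taking $R=1$ shows that $\|K\|\le Ch$.

\subsection{The Local Form of the Vertex}

The blocks that survive are described by the operators $M_\pm$ on $L^2(\R)$ with kernels
\begin{equation}\label{M}
M_\pm(x,y)=\exp i\big(xy^{m+1}\mp x^{m+1}y\big).
\end{equation}
They are bounded, by the theorem of Phong and Stein \cite{PS92} that $\exp i(\alpha xy^{m+1}+\beta x^{m+1}y)$ is the kernel of a bounded operator on $L^2(\R)$ for all nonzero real $\alpha,\beta$. The operator $M_+$ is self-adjoint. Write
\[
b_+=\sup\spec M_+,\qquad b_-=-\inf\spec M_+ ,
\]
with the spectrum taken on all of $L^2(\R)$. These numbers depend only on $m$, and both are positive. Indeed, the kernel is continuous and equals $1$ on the diagonal, so $b_+>0$. Its $3\times3$ matrix at the points $0,x,y$ has determinant $2\cos(xy^{m+1}-x^{m+1}y)-2$, which can be negative, so $b_->0$. For real $t$ we put
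\[
b(t)=-\inf\spec(tM_+)=\begin{cases}b_-\,t,&t\ge0,\\ b_+|t|,&t<0.\end{cases}
\]

For $m=1$ the constants are explicit. Since $3(xy^2-x^2y)=(x-y)^3-x^3+y^3$, the operator $M_+$ is unitarily equivalent to convolution with $e^{ix^3/3}$. The Fourier multiplier of this convolution is $2\pi\Ai(-\xi)$. Hence \cite[\S9.9]{DLMF}
\begin{equation}\label{airy}
b_\pm=2\pi A_\pm,\qquad A_+=\max\Ai\approx0.5357,\qquad A_-=-\min\Ai\approx0.4190 .
\end{equation}
The reflection $x\to-x$ shows that in this case $\|M_-\|=\|M_+\|=2\pi A_+$.

Consider now a sequence $\Theta\to\infty$ and a finite set $X=\{k_i\}\subset F$ that contains $k_{-i}=-k_i$ together with $k_i$. The points may move with $\Theta$, provided that they converge to distinct limits. We require that any two of their tangents be either parallel throughout the sequence or nonparallel in the limit. Fix $L$, and let $Q_L$ project onto the arcs $|s-s_i|\le Lh$. We compute the limit of $h^{-1}\inf\spec Q_LKQ_L$.

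By (\ref{sep}), a block between arcs with nonparallel tangents has norm $O(\Theta^{-1/2})=o(h)$. For a parallel pair $(i,j)$, put $s=s_i+hx$ and $s'=s_j+hy$. Let $\sigma=\pm1$ be the relative orientation of the two tangents. The displacement $k-k_i$ has tangential component $hx+O(h^{2m+1})$ and normal component $\gamma_i(hx)^{m+1}+O(h^{m+2})$. Consequently
\begin{align}
k\wedge k'&=k\wedge k_j+k_i\wedge k'-k_i\wedge k_j+(k-k_i)\wedge(k'-k_j),\nonumber\\
\Theta\,(k-k_i)\wedge(k'-k_j)&=\sigma\big(\gamma_jxy^{m+1}-\gamma_ix^{m+1}y\big)+O(h).\nonumber
\end{align}
The first three terms can be absorbed into the isometries $U_{ij}:L^2(-L,L)\to L^2(S)$ defined by
\[
(U_{ij}f)(k)=h^{-1/2}\,e^{i\Theta(k\wedge k_j-k_i\wedge k_j/2)}\,f\big((s-s_i)/h\big).
\]
The rescaled kernels converge uniformly on $[-L,L]^2$, so in operator norm
\begin{gather}
h^{-1}Q_LKQ_L=\sum_{(i,j)}U_{ij}B_{ij}U_{ji}^*+o(1),\label{local}\\
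B_{ij}(x,y)=a(k_i,k_j)\exp i\sigma\big(\gamma_jxy^{m+1}-\gamma_ix^{m+1}y\big).\nonumber
\end{gather}
The sum runs over ordered parallel pairs, including $i=j$. In $B_{ij}$ the points take their limiting values.

Different terms of (\ref{local}) may involve the same arc, but they do not interfere. If $i\ne i'$, then $U_{ij}$ and $U_{i'j'}$ have orthogonal ranges. If $j\ne j'$, then $|k_j-k_{j'}|$ is bounded below, and for step functions $f,f'$ the estimate (\ref{vdc}) gives
\[
\langle U_{ij}f,U_{ij'}f'\rangle=O\big(h^{-1}\Theta^{-1/(m+1)}\big)\longrightarrow0 .
\]
Define $U(f_{ij})=\sum U_{ij}f_{ij}$ on $\bigoplus_{(i,j)}L^2(-L,L)$. This map is uniformly bounded, and $U^*U\to1$ weakly. The sum in (\ref{local}) is $UBU^*$, where $(Bf)_{ij}=B_{ij}f_{ji}$ is compact and self-adjoint. Approximate $B$ in norm by a spectral truncation of finite rank. On the range of the truncation $U$ is asymptotically isometric. The spectral edges of $UBU^*$ therefore converge to those of $B$.

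The reflection $k\to-k$ turns $U_{ij}$ into $U_{-i,-j}$, and $B_{-i,-j}=B_{ij}$. The preceding argument thus applies within the odd sector, which is given by $f_{-i,-j}=-f_{ij}$. There $B$ is a direct sum of blocks of three kinds:
\[
B_{ii},\qquad -B_{i,-i},\qquad
\begin{pmatrix}0&B_{ij}\\ B_{ij}^*&0\end{pmatrix}\quad(j\ne\pm i).
\]
They describe forward scattering, backward scattering, and scattering between other points with parallel tangents. The lowest eigenvalue of the last block is $-\|B_{ij}\|$.

As $L\to\infty$, the lower edges of these blocks decrease to those of the same kernels on the whole line. Rescale $x$ and $y$ by positive factors $\alpha,\beta$ with $|\gamma_j|\alpha\beta^{m+1}=|\gamma_i|\alpha^{m+1}\beta=1$. The Jacobian is $\sqrt{\alpha\beta}=|\gamma_i\gamma_j|^{-1/(2m+4)}$, and $\alpha=\beta$ when $j=\pm i$. Then $B_{ij}$ becomes $u(k_i,k_j)\sqrt{w(k_i)w(k_j)}$ times $M_\pm$ or its complex conjugate, where $\pm$ is the sign of $\gamma_i\gamma_j$.

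We are led to define, for $k,k'\in F$ with parallel tangents,
\begin{equation}\label{G}
G(k,k')=\sqrt{w(k)w(k')}\times
\begin{cases}
b\big(u(k,k)\big),&k'=k,\\
b\big(-u(k,-k)\big),&k'=-k,\\
|u(k,k')|\,\|M_\pm\|,&\text{otherwise},
\end{cases}
\qquad G=\max G(k,k').
\end{equation}
The maximum exists. For $m\ge2$ there are finitely many pairs. For $m=1$ the direction map is a covering, so $G(k,k')$ is continuous on the compact set of parallel pairs. We have shown that
\begin{equation}\label{limit}
h^{-1}\inf\spec Q_LKQ_L\longrightarrow-G_L(X),\qquad
G_L(X)\nearrow\max_{(i,j)}G(k_i,k_j)\quad(L\to\infty).
\end{equation}
Choosing $X=\{\pm k,\pm k'\}$ for a maximizing pair gives, by the variational principle,
\begin{equation}\label{upper}
\limsup_{\Theta\to\infty}h^{-1}\lambda\le-G .
\end{equation}
It remains to prove that no extended state does better. There are two cases. In both, $f$ denotes a normalized eigenfunction for $\lambda$.

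\subsection{Case I: Nonvanishing Curvature}

Let $m=1$. Fix $N$, a power of two, and take $R=N^{2/3}$ in (\ref{band}). There are $N$ ways to group the intervals of length $\delta$ into windows $W$ of $N$ consecutive intervals. Let $\bar K$ be the average of $\sum_WP_WKP_W$ over these groupings.

This averaging does not increase norms. Applied to $K_\delta$, it preserves the diagonal blocks and multiplies the adjacent ones by $1-1/N$. By (\ref{band}),
\begin{equation}\label{avg}
\|K-\bar K\|\le Ch\,(R^{-1/2}+R/N)\le ChN^{-1/3}.
\end{equation}
Hence $\lambda\ge\min_W\inf\spec P_WKP_W-ChN^{-1/3}$.

Take a sequence realizing $\liminf h^{-1}\lambda$, and choose a minimizing window for each $\Theta$. Pass to a subsequence along which the central direction of this window converges. Let $X$ consist of all points of $S$ whose tangent has the central direction. Since $|\kappa|\ge c$, these points are uniformly separated, and $S_W$ is contained in the arcs of $Q_L$ for $L=CNR$. Equation (\ref{limit}) gives
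\[
\liminf h^{-1}\lambda\ge-G-CN^{-1/3}.
\]
Letting $N\to\infty$ matches (\ref{upper}).

The argument also locates $f$ when $G>0$. For a direction $\psi$, let $G[\psi]$ be the maximum of $G(k,k')$ over pairs with that direction. It is continuous in $\psi$. Let $\chi$ be a smooth real function of the direction, supported where $G[\psi]\le G-d$ for some $0<d<G$. Using only the windows that meet its support, we find
\[
\langle\chi f,K\chi f\rangle\ge-(G-d)\,h\,\|\chi f\|^2-o(h).
\]
On the other hand $\|[\chi,K_\delta]\|\le C_\chi\delta^2$. Since $R$ is arbitrary in (\ref{band}), this implies $\|[\chi,K]\|=o(h)$, and the left side equals $-Gh\|\chi f\|^2+o(h)$. Therefore $\|\chi f\|\to0$.

\subsection{Case II: Points of Zero Curvature}

Let $m\ge2$ and $X=F$. In a chart (\ref{chart}) with $n=m$ we have $|\phi'|\ge c(Lh)^{m-1}$ outside the arcs of $Q_L$. The other charts have $n\le m-1$. For an interval $I$ of length $\delta$, the part of $S_I$ outside these arcs therefore has length at most
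\[
C\delta(Lh)^{1-m}+C\delta^{1/(m-1)}\le CRL^{1-m}h+o(h).
\]
We estimate each block of $(1-Q_L)K_\delta$ by its Hilbert--Schmidt norm, using (\ref{length}) for the second variable. This gives
\[
\|(1-Q_L)K_\delta\|\le Ch\big(RL^{1-m}+o(1)\big)^{1/2}R^{1/2m}\le Ch\big(RL^{-1/2}+o(1)\big).
\]
With $R=L^{1/3}$ in (\ref{band}) we conclude that
\begin{equation}\label{tail}
\limsup_{\Theta\to\infty}h^{-1}\|(1-Q_L)K\|\le CL^{-1/6}.
\end{equation}
Since $\|K-Q_LKQ_L\|\le2\|(1-Q_L)K\|$, equation (\ref{limit}) yields $\liminf h^{-1}\lambda\ge-G-CL^{-1/6}$. Letting $L\to\infty$ again matches (\ref{upper}). If $G>0$, we may also apply (\ref{tail}) to $f=Kf/\lambda$.

The two cases together prove our main result.

\medskip
\noindent{\bf Theorem 1.} {\it Under the assumptions of section 2 and (\ref{amp}),
\[
\lim_{\Theta\to\infty}\Theta^{1/(m+2)}\lambda(\Theta)=-G,
\]
with $G$ given by (\ref{G}). For a potential with $\hat V(0)\neq0$, of either sign, $G>0$.

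When $G>0$, the leading eigenfunction $f$ concentrates as follows. If $m=1$, its weight outside any fixed neighborhood of the directions maximizing $G[\psi]$ tends to zero. If $m\ge2$, it lives within $O(\Theta^{-1/(m+2)})$ of $F$, in the sense that $\limsup\|(1-Q_L)f\|\le CL^{-1/6}/G$.}

\section{Critical Temperature and Examples}

\subsection{The Gap Equation at Fixed Coupling}

At large $\Theta$ the vertex varies rapidly across the shell, so restricting it to $S$ needs justification. We therefore keep the full momentum dependence in the linearized gap equation,
\begin{equation}\label{gap}
\Delta(k)=-g\int_{|\ep|\le\Lambda}\frac{d^2k'}{(2\pi)^2}\,u(k,k')\,e^{i\Theta k\wedge k'}\,\zeta_T(\ep(k'))\,\Delta(k'),\qquad
\zeta_T(e)=\frac{\tanh(e/2T)}{2e},
\end{equation}
and let $T_c$ be the highest temperature at which it has a nonzero odd solution. We assume $G>0$.

The flow of $\nabla\ep/|\nabla\ep|^2$ identifies the shell with $S\times[-\Lambda,\Lambda]$ and respects $k\to-k$. After symmetrization, (\ref{gap}) says that $-1$ is an eigenvalue of $g\mathcal B_T$. Here $\mathcal B_T$ has the operator-valued kernel $\zeta_T(e)^{1/2}K_{ee'}\zeta_T(e')^{1/2}$, and $K_{ee'}$ is the analogue of (\ref{K}) between two level curves, with $K_{00}=K$. Because $\zeta_T$ increases as $T$ decreases, $\inf\spec\mathcal B_T$ moves monotonically downward. The temperature $T_c$ is reached when $\inf\spec g\mathcal B_T=-1$.

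Fix $t>0$ and put $\ln(\Lambda/T)=t/(gh)$. Split the shell into an inner part $|e|\le\Lambda\Theta^{-2}$ and an outer part. The integrals of $\zeta_T$ over these parts are
\[
Y_{\rm in}=\frac{t}{gh}+O(\ln\Theta),\qquad Y_{\rm out}\le2\ln\Theta .
\]

For the outer part a crude bound suffices. We remove the amplitude by (\ref{amp}), as in section 4.1. By (\ref{vdc}), the kernel of $K_{ee'}^*K_{ee'}$ is then bounded by $C(\Theta|p-p'|)^{-1/(m+1)}$, which is integrable along the curve. Schur's test gives $\|K_{ee'}\|\le C\Theta^{-1/(2m+2)}$. The blocks of $g\mathcal B_T$ involving the outer part thus have total norm at most
\[
Cg\,\Theta^{-1/(2m+2)}\big(Y_{\rm out}+2\sqrt{Y_{\rm in}Y_{\rm out}}\big)
=O\Big(\Theta^{\frac1{2m+4}-\frac1{2m+2}}\ln\Theta\Big)\longrightarrow0 .
\]

In the inner part, $\sup_{e,e'}\|K_{ee'}-K\|=o(h)$. To see this, replace $u$ by a single exponential from (\ref{amp}). Comparing kernels bounds the difference by $C(\Theta+|r|+|r'|)\Theta^{-2}=o(h)$. The difference is also at most $Ch$ uniformly in $r,r'$, because the exponentials act by unitary multiplications and the operator with $u=1$ has norm at most $Ch+C\Theta^{-1}$. Dominated convergence in $d|\mu|$ proves the claim.

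Up to an error $o(1)$, the inner block is therefore $gK$ tensored with a rank-one operator whose eigenvalue is $Y_{\rm in}$. By Theorem 1,
\[
\inf\spec g\mathcal B_T=gY_{\rm in}\lambda+o(1)\longrightarrow-tG .
\]
All errors are uniform in $g\le1$. Taking $t$ slightly below and slightly above $1/G$ gives the following result.

\medskip
\noindent{\bf Theorem 2.} {\it If $G>0$, the critical temperature of (\ref{gap}) is positive for large $\Theta$, and uniformly in $0<g\le1$,}
\begin{equation}\label{Tc}
\ln\frac{\Lambda}{T_c}=\frac{\Theta^{1/(m+2)}}{gG}\,\big(1+o(1)\big).
\end{equation}

\subsection{Convex Fermi Surfaces}

Suppose that $S$ is a single curve with nonzero curvature. Only $k'=\pm k$ occur in (\ref{G}), and the geometry enters through
\[
H=v_F^3|\kappa|=\big|\ep_{xx}\ep_y^2-2\ep_{xy}\ep_x\ep_y+\ep_{yy}\ep_x^2\big| .
\]
Like the Moyal product, $H$ is invariant under linear maps that preserve area. For a potential of one sign $|\hat V(q)|\le|\hat V(0)|$, and (\ref{w}), (\ref{airy}) and (\ref{G}) give
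\begin{equation}\label{convex}
G=\frac{2^{1/3}}{2\pi}\max_{k\in S}\Bigg[H(k)^{-1/3}\times
\begin{cases}
A_+|\hat V(0)|,&V\le0,\\
\max\{A_-\hat V(0),\,A_+\hat V(2k)\},&V\ge0
\end{cases}\Bigg].
\end{equation}
Repulsion thus pairs through two mechanisms. At a given point, backward scattering wins if $\hat V(2k)/\hat V(0)$ exceeds the universal ratio $A_-/A_+\approx0.782$, and forward scattering wins otherwise. The phases of $U_{ii}$ and $U_{i,-i}$ wind in opposite senses along $S$.

As a check, take a circle and $\hat V(q)=e^{-\alpha q^2/2}$, with $\Theta>\alpha$. Let $N_0=(2\pi)^{-2}\oint ds/v_F$ be the density of states. The eigenvalues are those found by Shi and Niu \cite{SN},
\[
\lambda_l=N_0\,e^{-\alpha k_F^2}\Big(\frac{\Theta+\alpha}{\Theta-\alpha}\Big)^{-l/2}J_{-l}\big(k_F^2\sqrt{\Theta^2-\alpha^2}\big),\qquad l\text{ odd}.
\]
Near $l=-\Theta k_F^2$ they approach $N_0\hat V(0)J_{|l|}$, and near $l=\Theta k_F^2$ they approach $-N_0\hat V(2k_F)J_{|l|}$. The Airy approximation to the Bessel function at its turning point then reproduces both terms of (\ref{convex}).

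Away from the circle the gap function need not resemble an angular harmonic. Take the pocket around the origin of $\ep=-2(\cos k_x+\cos k_y)+\nu$, with $0<\nu<4$. On it $H=4\nu(1-\cos k_x\cos k_y)$. For an attractive or contact interaction the pairs concentrate on the diagonals, where $H=\nu(16-\nu^2)/4$ is smallest. These are the points at which $v_F$ is largest, so the pairs select the \emph{lowest} local density of states.

The circle is in fact extremal. Let $4\pi^2n_0$ be the area enclosed by $S$. The affine isoperimetric inequality \cite{Bla} states that $\oint|\kappa|^{1/3}ds\le(8\pi^2\,{\rm Area})^{1/3}$, with equality only for ellipses. Since $1/v_F=H^{-1/3}|\kappa|^{1/3}$, it implies
\[
N_0\le(2\pi)^{-2}(\min H)^{-1/3}(32\pi^4n_0)^{1/3}.
\]
For an attractive or contact interaction, (\ref{convex}) then gives
\begin{equation}\label{iso}
G\ge A_+|\hat V(0)|\,N_0\,(2\pi n_0)^{-1/3}.
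\end{equation}
Equality holds exactly when $S$ is an ellipse on which $H$ is constant. At given density and density of states, every other connected Fermi surface has a higher $T_c$ than the isotropic band once $\Theta$ is large. For $m\geq2$ this follows already from the exponent in (\ref{Tc}).

\subsection{Loss of Convexity}

Consider $\ep=k_x^4+c\,k_x^2+k_y^2-1$, for which
\[
H=\big|8(6k_x^2+c)k_y^2+8k_x^2(2k_x^2+c)^2\big| .
\]
For $c>0$ the curvature never vanishes. At $c=0$ the points $(0,\pm1)$ have order three. For small negative $c$ they split into four ordinary inflection points, with $k_x^2\approx-c/6$. In these three regimes $\ln(\Lambda/T_c)$ grows respectively as
\[
\Theta^{1/3},\qquad \Theta^{1/5},\qquad \Theta^{1/4},
\]
for every potential with $\hat V(0)\ne0$. At large $\Theta$, pairing is therefore strongest where the Fermi surface loses convexity, although the density of states is smooth there.

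\section{Concluding Remarks}

We have determined the leading BCS instability of a strongly noncommutative Fermi liquid for a general Fermi surface and potential. The Moyal phase suppresses all Cooper scattering except that between points with parallel tangents. What remains is a family of one-dimensional operators with spectrum of both signs. This explains why the sign of the interaction affects the constant $G$ but not the existence of the instability.

Theorems 1 and 2 are statements about the one-loop flow and the linearized gap equation. In the full interacting theory they apply, with the usual perturbative accuracy, when the weak coupling limit is taken first. We have not bounded the particle-hole corrections uniformly in $\Theta$, nor studied the ordered phase below $T_c$.

We have also held the amplitude $u$ fixed as $\Theta$ grows, as is appropriate for the Moyal theory of \cite{EGW} and the phase-only vertex of \cite{SN}. The vertices of \cite{JL,MHD,KDL} contain in addition a damping factor that depends on the Berry curvature, and their large-curvature limit is a different one. The crossover between the two limits remains open, as do Fermi surfaces with van Hove points or without inversion symmetry.

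\end{document}
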